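\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\eps{\varepsilon}
\newcommand\tO{\widetilde O}
\newcommand\one{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Real roots of Weyl polynomials by sign changes]{Real roots of random Weyl
polynomials by sign changes: expectation and variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguirre, Nguyen and Wang studied the number of real zeros of Weyl polynomials with
subgaussian coefficients. They found that its expectation has a logarithmic correction
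governed by the third and fourth moments, while its variance is universal to leading order.
We give a short, self-contained proof of both results. The argument counts sign changes on a
grid and needs neither Diophantine estimates nor local universality theorems. It corrects the
two numerical constants in the expectation, sharpens the error terms there, and proves the
variance theorem under a second moment assumption alone.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_0,\xi_1,\dots$ be independent copies of a real random variable $\xi$ with mean zero
and variance one. The random Weyl polynomial is
\[
P_n(x)=\sum_{k=0}^n \xi_k\frac{x^k}{\sqrt{k!}} .
\]
We write $N_I=N_{I,\xi}$ for the number of its zeros in an interval $I$, and $N_{I,G}$ when
the coefficients are standard gaussian. Zeros are counted with multiplicity, although the
proofs apply equally to distinct zeros. We put $N_I=0$ if $P_n\equiv0$.

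In the gaussian case the Kac--Rice formula shows that the real zeros have density close to
$1/\pi$ well inside $(-\sqrt n,\sqrt n)$; see \cite{EK}. Do and Vu \cite{DV} obtained the
variance and a central limit theorem, and Wang, Lu and Liu \cite{WLL} a rate of convergence.
For other coefficient laws the leading term of the expectation is unchanged, by the work of
Tao and Vu \cite{TV} and of Flasche and Kabluchko \cite{FK2}.

\subsection{Finer statistics}
Beyond this leading term the law of $\xi$ can matter. For trigonometric polynomials, Bally,
Caramellino and Poly \cite{BCP} and Do, Nguyen and Nguyen \cite{DNN} showed by Edgeworth
expansion that $\E\xi^4$ enters the leading term of the variance. Aguirre, Nguyen and Wang
\cite{ANW} carried this method over to Weyl polynomials, on $[0,(1-c)\sqrt n]$ and on
\begin{equation}\label{eq:IW}
I_W=[c_1M,c_2M]\subset[0,\sqrt n-M],
\end{equation}
where $0<c<1$ and $0<c_1<c_2$ are fixed and $M$ is large. Their proof combines a Diophantine
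analysis of random walks in dimensions one, two and four, an Edgeworth theorem for rough test
functions, an approximate Kac--Rice formula, and local universality. The later central limit
theorem of Aguirre and Nguyen \cite{AN} takes its anti-concentration estimates and its bulk
variance asymptotics from \cite{ANW}.

\subsection{Main results}
We reprove the two main theorems of \cite{ANW} in the following form.

\begin{theorem}[Expectation]\label{thm:E}
Let $\xi$ be subgaussian, put $\kappa_3=\E\xi^3$ and $\kappa_4=\E\xi^4-3$, and set
\[
C_\xi=C_1\kappa_4+C_2\kappa_3^2,\qquad
C_1=-\frac1{64\pi\sqrt\pi},\qquad C_2=\frac{\sqrt2}{216\pi\sqrt\pi}.
\]
Uniformly over $n$ and $1\le a<b$ with $b+\log b\le\sqrt n$,
\begin{equation}\label{eq:E}
\E N_{[a,b],\xi}=\frac{b-a}\pi+C_\xi\log\frac ba+O(a^{-1/3}).
\end{equation}
In particular,
\begin{align}
\E N_{I_W,\xi}&=\E N_{I_W,G}+C_\xi\log(c_2/c_1)+O(M^{-1/3}),\label{eq:E1}\\
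\E N_{[0,(1-c)\sqrt n],\xi}&=\E N_{[0,(1-c)\sqrt n],G}+\tfrac12C_\xi\log n+O(1).\label{eq:E2}
\end{align}
\end{theorem}

In \cite{ANW} the errors in \eqref{eq:E1} and \eqref{eq:E2} are $o(1)$, as $M\to\infty$, and
$o(\log n)$.

\begin{remark}[The constants]\label{rem:constants}
The November 2025 arXiv version of \cite{ANW}, the only version to which we refer, states the
theorem with $C_1=-7/(192\pi\sqrt\pi)$ and $C_2=\sqrt2/(12\pi\sqrt\pi)$. These values are
incorrect, so the statement cannot be proved as printed. Theorem~\ref{thm:E} is that statement
with the constants repaired. Section~\ref{sec:disc} locates the discrepancy and checks $C_1$
by a second method.
\end{remark}

\begin{theorem}[Variance]\label{thm:V}
Assume only that $\xi$ has mean zero and variance one. As $b\to\infty$, uniformly over
$0\le a<b$ and $n$ with $b+\log b\le\sqrt n$,
\[
\Var N_{[a,b],\xi}=\Var N_{[a,b],G}+o(b).
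\]
In particular, the two variances differ by $o(M)$ on $I_W$ as $M\to\infty$, and by
$o(\sqrt n)$ on $[0,(1-c)\sqrt n]$.
\end{theorem}

This removes the hypotheses in \cite{ANW} that $\xi$ is subgaussian and that $M$ is at least
a fixed power of $n$.

\medskip
{\bf Notation.} We write $X\ll Y$ or $X=O(Y)$ if $|X|\le CY$. The notation $\tO(Y)$ allows an
additional fixed power of $\log x$. We use $\|\cdot\|_p$ for the $L^p$ norm of a random
variable. The letter $A\ge1$ is an arbitrary fixed exponent, and only finitely many values of
it are needed. Constants may depend on $A$, on the law of $\xi$ and on $c,c_1,c_2$, but never
on $n$. A point $x$ is \emph{admissible} if
\[
x\ge x_0\qquad\text{and}\qquad x+\log x\le\sqrt n,
\]
where $x_0$ is a large constant. An interval is admissible if its endpoints are.

\subsection{Method discussion}
Near a point $x$, the weights of the coefficients follow a gaussian profile in $(k-x^2)/x$.
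They therefore pass slowly through every polynomially small scale. Consequently, at any
frequency of polynomial size beyond the central range, about $x/\log x$ factors of the
characteristic function have an argument equal to a small constant, up to a factor of two.
Each such factor is bounded away from one whatever the law of $\xi$. This observation
(Lemma~\ref{lem:char}) replaces the Diophantine analysis.

The resulting small ball bound shows that $N_I$ is close in $L^2$ to the number of sign
changes on a grid (Proposition~\ref{prop:sign}). For the expectation, the probability of one
sign change is the mass of a thin wedge in the plane, which we compute by Fourier inversion.
For the variance no expansion is needed. Distant signs depend essentially on disjoint sets of
coefficients, and nearby signs obey the ordinary central limit theorem.

Several of these ideas are classical. Counting sign changes goes back to Erd\H os and Offord
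\cite{EO} and Ibragimov and Maslova \cite{IM}; it is used for fluctuations in \cite{Mas,NV}.
The use of the theorems of Rolle and Jensen for moment bounds follows \cite{IM,FK1,FK2}. So
does the device of keeping only those factors of a characteristic function that have small
argument. Independence through localization of the coefficients appears in \cite{NSV} and,
for this model, in \cite{AN}. That the correction $C_\xi$ comes from the second Edgeworth term
is the insight of \cite{ANW}. No result of these papers is used in our proofs.

\section{Random walks from Weyl polynomials}\label{sec:walk}

Until Section~\ref{sec:EW} we use only $\E\xi=0$ and $\E\xi^2=1$. Put
\[
w_k(x)=e^{-x^2/2}\frac{x^k}{\sqrt{k!}},\qquad
f(x)=e^{-x^2/2}P_n(x)=\sum_{k\le n}\xi_kw_k(x).
\]
The function $f$ has the same zeros as $P_n$. For a given $x$, let
\[
u_k=\frac{k-x^2}x,\qquad v_k=(w_k(x),w_k'(x))=w_k(x)\,(1,u_k),
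\]
so that $(f(x),f'(x))=\sum_{k\le n}\xi_kv_k$. Summing the exponential series gives
\begin{equation}\label{eq:kernel}
\sum_{k\ge0}w_k(x)w_k(y)=e^{-(x-y)^2/2}.
\end{equation}
Differentiating and setting $y=x$, we obtain
\begin{equation}\label{eq:deriv}
\sum_{k\ge0}v_kv_k^{\mathsf T}=I_2,\qquad
\|f^{(r)}(x)\|_2^2\le(2r-1)!!\le2^rr!\quad(r\ge1).
\end{equation}

\begin{lemma}\label{lem:weights}
Let $x$ be admissible. Then
\begin{align}
\sum_{|u_k|\ge L}|v_k|^2&\ll e^{-AL}&&\text{for all }L\ge0,\label{eq:tail}\\
w_k(x)&=(2\pi)^{-1/4}x^{-1/2}e^{-u_k^2/4}\bigl(1+\tO(x^{-1})\bigr)
&&\text{if }|u_k|\le\log x.\label{eq:profile}
\end{align}
Moreover, every $k$ with $|u_k|\le\log x$ satisfies $k\le n$, and
\begin{equation}\label{eq:cov}
\max_k|v_k|\ll x^{-1/2},\qquad\sum_{k\le n}v_kv_k^{\mathsf T}=I_2+O(x^{-A}).
\end{equation}
\end{lemma}

\begin{proof}
The numbers $w_k(x)^2$ are the Poisson probabilities with mean $x^2$. Hence, for
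$|\theta|\le x$,
\[
\sum_kw_k(x)^2e^{\theta u_k}=\exp\bigl(x^2(e^{\theta/x}-1-\theta/x)\bigr)\le e^{\theta^2}.
\]
Taking $\theta=\pm(A+1)$ and using $1+u^2\le2e^{|u|}$ gives \eqref{eq:tail}. With $z=u_k/x$,
Stirling's formula reads
\[
w_k(x)^2=(2\pi k)^{-1/2}\exp\bigl(x^2[z-(1+z)\log(1+z)]+O(1/k)\bigr).
\]
The bracket is $-z^2/2+O(|z|^3)$, which gives \eqref{eq:profile}. Admissibility implies
$x^2+x\log x\le n$. Now \eqref{eq:cov} follows from \eqref{eq:deriv}, \eqref{eq:profile}, and
\eqref{eq:tail} with $L=\log x$.
\end{proof}

Let $\psi(s)=\E e^{is\xi}$, and let $\varphi_x(t)=\prod_{k\le n}\psi(t\cdot v_k)$ be the
characteristic function of $(f(x),f'(x))$.

\begin{lemma}\label{lem:char}
If $x$ is admissible and $\delta\ge x^{-A}$, then for all $t\in\R^2$
\[
|\varphi_x(t)|\,e^{-\delta^2|t|^2/2}\le e^{-|t|^2/8}+x^{-2}(1+|t|)^{-3}.
\]
\end{lemma}

\begin{proof}
If $|t|>x^{A+1}$, then $\delta|t|\ge|t|^{1/(A+1)}$ and the gaussian factor alone is small
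enough. So let $|t|\le x^{A+1}$. Choose $s_0>0$ such that $|\psi(s)|\le e^{-s^2/4}$ for
$|s|\le s_0$, and put $\lambda_k=|t\cdot v_k|$. If every $\lambda_k$ is at most $s_0$, then
\eqref{eq:cov} gives $|\varphi_x(t)|\le e^{-|t|^2/8}$.

Otherwise $|t|\gg\sqrt x$, by \eqref{eq:cov}. Consider the indices with $1\le u_k\le\log x$ if
$t_1t_2\ge0$, and those with $1\le-u_k\le\log x$ if $t_1t_2<0$. For these indices there is no
cancellation:
\[
\lambda_k=w_k(x)\bigl(|t_1|+|t_2||u_k|\bigr).
\]
List them in order of increasing $|u_k|$. By \eqref{eq:profile}, the first $\lambda_k$ is
$\gg|t|x^{-1/2}\gg1$, so it exceeds some constant $s_1\in(0,s_0]$. The last is
$\ll|t|e^{-(\log x)^2/5}$, so it is below $s_1/2$. Consecutive terms have ratio
$1+O(x^{-1}\log x)$, because $w_{k+1}/w_k=x/\sqrt{k+1}$, and because $|u_k|\ge1$ moves in
steps of $1/x$. The descent from $s_1$ to $s_1/2$ therefore takes $\gg x/\log x$ steps.

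Thus $\gg x/\log x$ of the $\lambda_k$ lie in $[s_1/2,s_1]$. Each contributes a factor at most
$e^{-s_1^2/16}$, and so $|\varphi_x(t)|\le e^{-\sqrt x}\le x^{-2}(1+|t|)^{-3}$.
\end{proof}

\section{Technical ingredients: small balls and sign changes}\label{sec:small}

\begin{lemma}\label{lem:small}
Let $x$ be admissible, and let $U$ be any random variable, possibly dependent on $f$. Then
\[
\P(|f(x)|\le|U|)\ll\|U\|_2^{2/3}+x^{-A}.
\]
\end{lemma}

\begin{proof}
Put $\eps=\|U\|_2^{2/3}+x^{-A}$. Chebyshev's inequality gives $\P(|U|>\eps)\le\eps$. By
Lemma~\ref{lem:char},
\[
\P(|f(x)|\le\eps)\ll\E e^{-f(x)^2/(2\eps^2)}
=\frac\eps{\sqrt{2\pi}}\int_\R\varphi_x(s,0)e^{-\eps^2s^2/2}\,ds\ll\eps.\qedhere
\]
\end{proof}

Taking $U=f(x)-X$, we get for every random variable $X$
\begin{equation}\label{eq:stable}
\P\bigl(f(x)X\le0\bigr)\ll\|f(x)-X\|_2^{2/3}+x^{-A}.
\end{equation}
The next lemma is a crude bound, needed only near the origin and on rare events.

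\begin{lemma}\label{lem:jensen}
For all $R\ge1$ and all $n$, we have $\|N_{[0,R]}\|_8\ll R^2$.
\end{lemma}

\begin{proof}
Let $\mu(r)=\max_{|z|\le r}|P_n(z)|$. Let $\tau$ be the first index with $|\xi_\tau|\ge1/2$;
it has a geometric distribution. If $\tau>n$, then $N_{[0,R]}\le\tau$. Otherwise Cauchy's
estimate gives
\[
\mu(1)\ge|\xi_\tau|/\sqrt{\tau!}\ge e^{-\tau^2}/2.
\]
Apply Jensen's formula to the discs of radii $2R$ and $4R$ about a point of the closed unit
disc where $|P_n|=\mu(1)$. This gives $2^{N_{[0,R]}}\le\mu(5R)/\mu(1)$. In both cases,
\[
N_{[0,R]}\ll1+\tau^2+\log^+\mu(5R).
\]
By Cauchy--Schwarz, $\E\mu(5R)\le\sum_k(5R)^k/\sqrt{k!}\le\sqrt2\,e^{25R^2}$. Hence
$\P(\log\mu(5R)>25R^2+s)\le\sqrt2\,e^{-s}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:rolle}
Let $J=[x,x+h]$ be admissible, with $h\le1$. Then $\|N_J\|_4\ll1$ and, uniformly over integers
$r\ge1$,
\begin{equation}\label{eq:rolle}
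\P(N_J\ge r)\ll h^{2r/3}e^{-r}+x^{-A}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $N_J\ge r$. By Rolle's theorem $f^{(r-1)}$ vanishes somewhere in $J$, so
$\max_J|f^{(r-1)}|\le\int_J|f^{(r)}|$. The remainder formula for interpolation at $r-1$ zeros
of $f$ then gives
\[
|f(x)|\le U:=\frac{h^{r-1}}{(r-1)!}\int_J|f^{(r)}|.
\]
By \eqref{eq:deriv}, $\|U\|_2\le h^r\sqrt{2^rr!}/(r-1)!\ll h^re^{-2r}$. So \eqref{eq:rolle}
follows from Lemma~\ref{lem:small}. Using it with $A=16$, together with
Lemma~\ref{lem:jensen}, we get
\[
\E N_J^4\le\sum_{r\le x}r^4\,\P(N_J\ge r)+\|N_{[0,x+1]}\|_8^4\,\P(N_J>x)^{1/2}\ll1.\qedhere
\]
\end{proof}

Let $J$ be an interval with endpoints $x$ and $x+\ell$, and let $m\ge1$ be an integer. For a
function $g$, we count the sign changes along the grid $y_j=x+j\ell/m$:
\[
S_{J,m}(g)=\#\{0\le j<m:\ g(y_j)g(y_{j+1})<0\}.
\]
Both theorems rest on the following approximation.

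\begin{prop}\label{prop:sign}
Let $J$ be admissible, with $\ell\le1$, and let $m\le x^A$. If $g$ is a random function with
$\|f(y_j)-g(y_j)\|_2\ll m^{-6}$ for all $j$, then
\[
\|N_J-S_{J,m}(g)\|_2\ll m^{-1/12}.
\]
\end{prop}

\begin{proof}
We always have $0\le S_{J,m}(f)\le N_J$. The two counts agree unless $f$ vanishes at a grid
point or has at least two zeros in some cell $[y_j,y_{j+1}]$. Call this event $B$. By
Lemma~\ref{lem:small} with $U=0$ and \eqref{eq:rolle} with $r=2$, both used with exponent
$2A$, we have $\P(B)\ll m\cdot m^{-4/3}$. Hence
\[
\|N_J-S_{J,m}(f)\|_2\le\|N_J\|_4\,\P(B)^{1/4}\ll m^{-1/12}.
\]
By \eqref{eq:stable} with exponent $4A$, the functions $f$ and $g$ have the same signs on the
whole grid outside an event of probability $O(m\cdot m^{-4})$. Both sign counts are at most
$m$, so $\|S_{J,m}(f)-S_{J,m}(g)\|_2\ll m^{-1/2}$.
\end{proof}

\section{Edgeworth expansion}\label{sec:EW}

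In this section and the next, $\xi$ is subgaussian. Define the polynomials
\[
Q_j(z_1,z_2)=(2\pi)^{-j/4}\int_\R(z_1+uz_2)^je^{-ju^2/4}\,du,\qquad
T_x=1+\frac{\kappa_3}{6\sqrt x}Q_3
+\frac1x\Bigl(\frac{\kappa_4}{24}Q_4+\frac{\kappa_3^2}{72}Q_3^2\Bigr).
\]
Let $\phi$ be the standard normal density, and set
\[
q_x(s,v)=T_x(-\partial_s,-\partial_v)\,\phi(s)\phi(v).
\]
Its Fourier transform is $\widehat q_x(t)=T_x(it)e^{-|t|^2/2}$. Let $Z$ be a standard gaussian
vector in $\R^2$, independent of $f$.

\begin{prop}\label{prop:EW}
If $x$ is admissible and $x^{-A}\le\delta\le x^{-1}$, then the density $p$ of
$(f(x),f'(x))+\delta Z$ satisfies $\sup|p-q_x|=\tO(x^{-3/2})$.
\end{prop}

\begin{proof}
We have $\widehat p(t)=\varphi_x(t)e^{-\delta^2|t|^2/2}$. By Fourier inversion it suffices to
bound $\int|\widehat p-\widehat q_x|$. The region $|t|>\log x$ contributes $O(x^{-2})$, by
Lemma~\ref{lem:char}.

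Let $|t|\le\log x$. Near $s=0$,
\[
\log\psi(s)=-\frac{s^2}2+\frac{\kappa_3}6(is)^3+\frac{\kappa_4}{24}(is)^4+O(|s|^5).
\]
By \eqref{eq:cov}, this applies to every $s=t\cdot v_k$, and
\[
\sum_{k\le n}(t\cdot v_k)^2=|t|^2+O(x^{-2}),\qquad
\sum_{k\le n}|t\cdot v_k|^5=\tO(x^{-3/2}).
\]
For $j=3,4$ we have
\[
\sum_{k\le n}(t\cdot v_k)^j=x^{1-j/2}Q_j(t)+\tO(x^{-3/2}).
\]
Indeed, the terms with $|u_k|>\log x$ are negligible by \eqref{eq:tail}. By
\eqref{eq:profile}, the others form, up to the stated error, $x^{1-j/2}$ times a Riemann sum of
mesh $1/x$ for $Q_j(t)$. The integrand of $Q_j(t)$ has total variation $\tO(1)$. Therefore
\[
\widehat p(t)=e^{-|t|^2/2}\exp\Bigl(\frac{\kappa_3}{6\sqrt x}Q_3(it)
+\frac{\kappa_4}{24x}Q_4(it)+\tO(x^{-3/2})\Bigr)=\widehat q_x(t)+\tO(x^{-3/2}).
\]
Integrating over $|t|\le\log x$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:const}
We have $\displaystyle\int_\R|v|\,q_x(0,v)\,dv=\frac1\pi+\frac{C_\xi}x$.
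\end{lemma}

\begin{proof}
The weight $e^{-ju^2/4}$ has mass $\sqrt{4\pi/j}$ and, once normalized, variance $2/j$. Thus
\[
Q_4=\frac1{2\sqrt\pi}\Bigl(z_1^4+3z_1^2z_2^2+\frac34z_2^4\Bigr),\qquad
Q_3^2=\frac{\sqrt2}{3\sqrt\pi}\bigl(z_1^3+2z_1z_2^2\bigr)^2 .
\]
A monomial $z_1^jz_2^l$ of $T_x$ contributes $(-1)^{j+l}\phi^{(j)}(0)\int|v|\phi^{(l)}(v)\,dv$.
This vanishes if $j$ or $l$ is odd, which disposes of the term linear in $Q_3$. The integral
equals $2\phi(0)$ for $l=0$ and, after two integrations by parts, $2\phi^{(l-2)}(0)$ for
$l\ge2$. Also $2\phi(0)^2=1/\pi$, and $\phi^{(j)}(0)/\phi(0)=1,-1,3,-15$ for $j=0,2,4,6$. The
contributions, multiplied by $\pi$, are therefore
\[
\begin{array}{c|ccccccc}
\text{monomial}&1&z_1^4&z_1^2z_2^2&z_2^4&z_1^6&z_1^4z_2^2&z_1^2z_2^4\\ \hline
\text{contribution}&1&3&-1&-1&-15&3&1
\end{array}
\]
It follows that the coefficient of $1/x$ is
\begin{equation}\label{eq:const}
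\frac{\kappa_4}{24\pi}\cdot\frac1{2\sqrt\pi}\Bigl(3-3-\frac34\Bigr)
+\frac{\kappa_3^2}{72\pi}\cdot\frac{\sqrt2}{3\sqrt\pi}\,(-15+12+4),
\end{equation}
which equals $C_\xi$.
\end{proof}

\section{Completing the proof of Theorem \ref{thm:E}}

We claim that every admissible interval $J$ with left endpoint $x$ and length $\ell\le1$
satisfies
\begin{equation}\label{eq:unit}
\E N_J=\int_J\Bigl(\frac1\pi+\frac{C_\xi}y\Bigr)dy+O(x^{-4/3}).
\end{equation}
Take $m=\lceil x^{24}\rceil$ and $h=\ell/m$. Proposition~\ref{prop:sign} with $g=f$ gives
\begin{equation}\label{eq:cells}
\E N_J=\sum_{j<m}\P\bigl(f(y_j)f(y_j+h)<0\bigr)+O(x^{-2}).
\end{equation}

Fix a grid point $y=y_j$ with $j<m$, and let $(X,Y)=(f(y),f'(y))+m^{-2}Z$. By Taylor's formula
and \eqref{eq:deriv}, both $f(y)-X$ and $f(y+h)-(X+hY)$ have $L^2$ norm $O(m^{-2})$. Applying
\eqref{eq:stable} at $y$ and at $y+h$, we find
\[
\P\bigl(f(y)f(y+h)<0\bigr)=\P\bigl((X,Y)\in W\bigr)+O(m^{-4/3}),\qquad
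W=\{(s,v):s(s+hv)<0\}.
\]
The slice of the wedge $W$ at height $v$ is the interval between $0$ and $-hv$. So the part of
$W$ with $|v|\le\log x$ has area $h\log^2x$, and there we use Proposition~\ref{prop:EW}. The
region $|v|>\log x$ has mass $O(m^{-2})$ under $|q_y|$. It also has mass $O(m^{-2})$ under the
law of $(X,Y)$, since $Y$ is subgaussian with a uniformly bounded constant by
\eqref{eq:deriv}. Hence
\[
\P\bigl((X,Y)\in W\bigr)=\int_Wq_y+O\bigl(hx^{-4/3}+m^{-2}\bigr).
\]
Finally, $|\partial_sq_y(s,v)|\ll e^{-v^2/4}$. Integrating slice by slice and using
Lemma~\ref{lem:const},
\[
\int_Wq_y=h\int_\R|v|\,q_y(0,v)\,dv+O(h^2)=h\Bigl(\frac1\pi+\frac{C_\xi}y\Bigr)+O(h^2).
\]
Substituting into \eqref{eq:cells} proves \eqref{eq:unit}.

If $a\ge x_0$, cut $[a,b]$ into disjoint unit intervals and one shorter interval, and add up
\eqref{eq:unit}. The errors total $O(\sum_{j\ge0}(a+j)^{-4/3})=O(a^{-1/3})$, which proves
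\eqref{eq:E}. The case $1\le a<x_0$ follows because $\E N_{[0,x_0]}\ll1$, by
Lemma~\ref{lem:jensen}.

For gaussian coefficients $\kappa_3=\kappa_4=0$. To get \eqref{eq:E1}, apply \eqref{eq:E} to
both laws with $[a,b]=I_W$. This is allowed because $\log(c_2M)\le M$ for large $M$. To get
\eqref{eq:E2}, do the same with $[a,b]=[1,(1-c)\sqrt n]$, and use Lemma~\ref{lem:jensen} on
$[0,1]$. \qed

\section{Completing the proof of Theorem \ref{thm:V}}

We again assume only two moments. Let $b$ be large and put $a'=\max(a,b^{1/5})$. Let
$J_i=[a'+i,a'+i+1)$ for $0\le i<\lfloor b-a'\rfloor$, and write $N_i=N_{J_i}$. These intervals
are admissible, so $\|N_i\|_2\ll1$. By Cauchy--Schwarz, replacing two of the $N_i$ by
variables within $\eps\ll1$ of them in $L^2$ changes their covariance by $O(\eps)$.

\subsection{Distant intervals}

\begin{lemma}\label{lem:far}
Uniformly in $i$ and $r\ge0$, we have $|\Cov(N_i,N_{i+r})|\ll(1+r)^{-2}$.
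\end{lemma}

\begin{proof}
We may assume $r\ge3$. Let $x_*$ be the midpoint of the gap between $J_i$ and $J_{i+r}$. It is
at distance at least $r/3$ from both intervals. Split $f$ into the independent parts
\[
f^-=\sum_{k\le x_*^2}\xi_kw_k,\qquad f^+=\sum_{x_*^2<k\le n}\xi_kw_k .
\]
At any point $y$ we have $|u_k|=|k-y^2|/y\ge|\sqrt k-y|$. So \eqref{eq:tail} shows that
$\|f(y)-f^-(y)\|_2\ll e^{-r/6}$ on the closure of $J_i$, and that
$\|f(y)-f^+(y)\|_2\ll e^{-r/6}$ on the closure of $J_{i+r}$.

Take $m=r^{24}$. Then $e^{-r/6}\ll m^{-6}$ and $m\le b^{24}\le(a')^{120}$. By
Proposition~\ref{prop:sign}, $N_i$ and $N_{i+r}$ are within $O(r^{-2})$ in $L^2$ of
$S_{J_i,m}(f^-)$ and $S_{J_{i+r},m}(f^+)$. These two variables are independent.
\end{proof}

\subsection{Nearby intervals}
Let $\Delta_r=\max_i|\Cov_\xi(N_i,N_{i+r})-\Cov_G(N_i,N_{i+r})|$, where the subscript
indicates the coefficient law. Put $\Delta_r=0$ if there is no such pair of intervals.

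\begin{lemma}\label{lem:near}
For each fixed $r\ge0$, we have $\Delta_r\to0$ as $b\to\infty$, uniformly in $a$ and $n$.
\end{lemma}

\begin{proof}
Fix $m$, and take any sequence of parameters $(n,a,b,i)$ with $b\to\infty$. Then
$x=a'+i\to\infty$. The vector
\[
\bigl(f(x+j/m)\bigr)_{0\le j\le(r+1)m}
\]
is a linear combination of the $\xi_k$ whose coefficients tend to zero uniformly, by
\eqref{eq:cov}. Its covariances tend to $e^{-(j-j')^2/(2m^2)}$, by \eqref{eq:kernel} and
\eqref{eq:tail}. By Lindeberg's theorem, it converges in law to a gaussian vector that does
not depend on the law of $\xi$.

Almost surely no coordinate of the limit vanishes. The counts $S_{J_i,m}(f)$ and
$S_{J_{i+r},m}(f)$ are bounded functions of the vector, continuous wherever no coordinate
vanishes. Their covariance therefore has the same limit for $\xi$ and for $G$.
Proposition~\ref{prop:sign} now gives $\limsup\Delta_r\ll m^{-1/12}$, and $m$ is arbitrary.
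\end{proof}

\subsection{Conclusion}
Let $N'=\sum_iN_i$. By Lemma~\ref{lem:far}, $\Var N'\ll b$ for both laws, and
$\Delta_r\ll(1+r)^{-2}$. Lemma~\ref{lem:near} and dominated convergence then give
\[
|\Var_\xi N'-\Var_GN'|\le2b\sum_{r\ge0}\Delta_r=o(b).
\]
The part of $[a,b]$ not covered by the $J_i$ lies in $[0,b^{1/5}]\cup[b-1,b]$. So
$\|N_{[a,b]}-N'\|_2\ll b^{2/5}$, by Lemmas~\ref{lem:jensen} and~\ref{lem:rolle}. Hence
$\Var N_{[a,b]}=\Var N'+O(b^{9/10})$ for both laws, and the theorem follows. The two special
cases are $b=c_2M$ and $b=(1-c)\sqrt n$. \qed

\section{Further discussion}\label{sec:disc}

We return to Remark~\ref{rem:constants}. Nothing in this section is used in the proofs.

Two steps in \cite[Section 6]{ANW} differ from Lemma~\ref{lem:const}. First, the Hermite
integrals there attach the absolute value to the coordinate of $f$ and the point mass to that
of $f'$, whereas the Kac--Rice formula requires the opposite. Making the same exchange in
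\eqref{eq:const} turns $3-3-\frac34$ into $-1-3+\frac94=-\frac74$. This reproduces the printed
value $-7/(192\pi\sqrt\pi)$. Second, the $\kappa_3^2$ term there uses the product
$H_\alpha H_\beta$ of Hermite polynomials. Multiplying two monomials on the Fourier side
composes the derivatives, and so produces $H_{\alpha+\beta}$ instead.

The value of $C_1$ can be checked without an Edgeworth expansion. Take
$\xi_k=\sqrt{1+\eta_k}\,G_k$, where the $G_k$ are standard gaussian and the $\eta_k$ are
i.i.d., independent of the $G_k$, with mean zero and $|\eta_k|\le1/2$. Then $\kappa_3=0$ and
$\kappa_4=3\E\eta_0^2$. Conditionally on the $\eta_k$ the polynomial is gaussian. Up to the
negligible truncation at $n$, its density of zeros is
\[
\frac1\pi\,\frac{\sqrt{(1+\alpha_0)(1+\alpha_2)-\alpha_1^2}}{1+\alpha_0},\qquad
\alpha_j=\sum_k\eta_kw_k(x)^2u_k^j .
\]
In the Taylor expansion of the second fraction, the linear terms have mean zero. The quadratic
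terms are
\[
\tfrac38\alpha_0^2-\tfrac14\alpha_0\alpha_2-\tfrac12\alpha_1^2-\tfrac18\alpha_2^2 .
\]
By Lemma~\ref{lem:weights}, their mean is asymptotic to
\[
\frac{\E\eta_0^2}{2\sqrt\pi\,x}\Bigl(\frac38-\frac18-\frac14-\frac3{32}\Bigr)
=-\frac{\kappa_4}{64\sqrt\pi\,x},
\]
in agreement with Theorem~\ref{thm:E}.

\end{document}
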